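\documentclass[a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\ind}{\mathrm{ind}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\IP}{\mathbb P}
\newcommand{\IE}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Graphs with high inducibility: a short proof and the sharp constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The inducibility $\ind(H)$ of a $k$-vertex graph $H$ is the largest proportion of the $k$-vertex subsets of a large graph that can induce $H$. Ueltzen proved that $\ind(H)\le c+o_k(1)$ for an absolute constant $c<1/e$, unless $H$ or its complement is a star or has at most one edge. He also characterized the graphs whose inducibility is bounded away from zero. We give short proofs of both theorems. They use no earlier result on edge statistics, only the LYM inequality and elementary probability. A short additional argument shows that one can take $c=2/e^2$, which is best possible and was conjectured by Ueltzen.
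\end{abstract}

\section{Introduction}

Let $H$ be a graph on $k$ vertices. For a graph $G$ on $n\ge k$ vertices, let $I(H,G)$ be the proportion of the $k$-element subsets of $V(G)$ that induce a copy of $H$. The maximum of $I(H,G)$ over all $n$-vertex graphs $G$ is non-increasing in $n$. Its limit $\ind(H)$ is the \emph{inducibility} of $H$, a notion due to Pippenger and Golumbic~\cite{PG}. A graph and its complement have the same inducibility.

Complete and edgeless graphs have inducibility $1$. Alon, Hefetz, Krivelevich and Tyomkyn~\cite{AHKT} conjectured that all other graphs satisfy $\ind(H)\le 1/e+o_k(1)$, and observed that the star $K_{1,k-1}$ and the graph with one edge would attain this bound. The bound follows from their Edge-statistics conjecture, which was settled by the work of Kwan, Sudakov and Tran~\cite{KST}, Fox and Sauermann~\cite{FS}, and Martinsson, Mousset, Noever and Truji\'c~\cite{MMNT}.

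Call a $k$-vertex graph \emph{exceptional} if it or its complement is $K_{1,k-1}$ or has at most one edge. The main purpose of this paper is to give a short proof of the following theorem of Ueltzen.

\begin{theorem}[{\cite[Theorem 1.2]{U}}]\label{thm:main}
There is an absolute constant $c<1/e$ such that every non-exceptional graph $H$ on $k$ vertices satisfies
\[
\ind(H)\le c+o_k(1).
\]
\end{theorem}

In~\cite{U}, the hypothesis is that $2\le |E(H)|\le\frac12\binom k2$ and $H\not\cong K_{1,k-1}$. For $k\ge5$, these graphs and their complements are exactly the non-exceptional graphs. Our argument also proves the second main result of that paper.

\begin{definition}[\cite{U}]
A graph $H$ is \emph{$D$-tame} if it has a set $V_0$ of at most $D$ vertices such that every permutation of $V(H)$ fixing $V_0$ pointwise is an automorphism.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.4]{U}}]\label{thm:tame}
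For every $\gamma>0$ there is a $D$ such that all graphs of inducibility at least $\gamma$ are $D$-tame.
\end{theorem}

Ueltzen's proofs treat several ranges of the number of edges, the maximum degree and the number of non-isolated vertices separately. They quote results from each of~\cite{KST,FS,MMNT}, and the sparsest range needs an analysis of ``detectable'' vertices and a three-color exposure process. Grebennikov and Kwan~\cite{GK} later extended Theorem~\ref{thm:main} to edge statistics, with $c=0.33$. Their proof is computer-assisted and uses the solution of the quadratic Littlewood--Offord problem~\cite{KS}. The proof below uses none of these results.

The graph $K_{2,k-2}$ shows that $c$ cannot be smaller than $2/e^2$, and Ueltzen conjectured that this value is correct~\cite[Conjecture 1.6]{U}. Among graphs with at most $\frac12\binom k2$ edges, this was known for those with $\Omega(k)$ non-isolated vertices~\cite{U} and for those with at least $60$ edges~\cite{GK}. Our proof of Theorem~\ref{thm:main} already gives $2/e^2$ unless $H$ or its complement is a star of bounded size plus isolated vertices. We treat that case in the last section, which is not needed for the two theorems above.

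\begin{theorem}\label{thm:sharp}
Theorem~\ref{thm:main} holds with $c=2/e^2$.
\end{theorem}

\section{Preliminaries and proof approach}

We sample with replacement. Given a graph $G$, let $x_1,\dots,x_k$ be independent uniformly random vertices of $G$. The \emph{sample} $\Gamma$ is the graph on $[k]$ in which $ij$ is an edge if and only if $x_ix_j\in E(G)$. Then
\begin{equation}\label{eq:sup}
\ind(H)=\sup_G\IP[\Gamma\cong H].
\end{equation}
Indeed, $\IP[\Gamma\cong H]$ differs from $I(H,G)$ by at most $\binom k2/|V(G)|$. Moreover, replacing the vertices of $G$ by independent sets of equal size makes $|V(G)|$ arbitrarily large without changing the distribution of $\Gamma$.

An \emph{antichain} is a family of sets none of which contains another. We use the LYM inequality (see~\cite{L}): \emph{if an antichain of subsets of an $N$-element set contains a proportion $\alpha_r$ of the $r$-element subsets, then $\sum_r\alpha_r\le1$.} In particular, the antichain has at most $\binom N{\lfloor N/2\rfloor}$ members, which is Sperner's theorem.

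For an integer $r\ge0$, put
\[
\phi(r)=\max_{\lambda\ge0}\frac{\lambda^re^{-\lambda}}{r!}=\frac{r^r}{r!\,e^r},
\qquad\text{so that}\qquad \phi(0)=1,\quad \phi(1)=\frac1e,\quad \phi(2)=\frac2{e^2}.
\]
The following standard estimates are verified in Appendix~\ref{app}.

\begin{fact}\label{fact:bin}
The function $\phi$ is strictly decreasing, and $\Omega(r^{-1/2})\le\phi(r)\le r^{-1/2}$ for $r\ge1$. If $Z$ is binomial with $N$ trials and $0\le r\le N$, then, uniformly in the success probability,
\begin{itemize}
\item[(1)] $\IP[Z=r]\le\phi(r)+o_N(1)$ if $r$ is fixed;
\item[(2)] $\IP[Z=r]=O\big((1+\min\{r,N-r\})^{-1/2}\big)$.
\end{itemize}
\end{fact}

The proofs rest on two lemmas. The first implies that a graph of high inducibility has almost all its degrees equal.

\begin{lemma}\label{lem:deg}
Uniformly over all graphs $G$ and integers $\ell$, the $k$-vertex sample $\Gamma$ satisfies
\[
\IP\big[|E(\Gamma)|=\ell\text{ and }\deg(1)\ne\deg(2)\big]=o_k(1).
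\]
\end{lemma}

The second handles the case in which the common degree is zero. Let $M(H)$ be the graph obtained from $H$ by deleting its isolated vertices, and let $m(H)=|V(M(H))|$.

\begin{lemma}\label{lem:sparse}
Let $H$ be a graph on $k$ vertices with $m=m(H)\ge2$.
\begin{itemize}
\item[(1)] We have $\ind(H)=O\big(1/\sqrt m+\sqrt{m/k}\big)$.
\item[(2)] If $m$ is fixed and $M(H)$ is not a star, then $\ind(H)\le2/e^2+o_k(1)$.
\item[(3)] If $m$ is fixed and $M(H)\cong K_{1,m-1}$, then $\ind(H)\le c_m+o_k(1)$, where $c_m$ depends only on $m$, with $c_2=1/e$ and $c_m<1/e$ for $m\ge3$.
\end{itemize}
\end{lemma}

\subsection{Proof approach}

Section~\ref{sec:thms} deduces Theorems~\ref{thm:main} and~\ref{thm:tame} from the two lemmas. If almost all vertices of $H$ have degree $d$, we expose one vertex of the sample together with its $d$ neighbors. This costs a factor $\phi(d)$, and we show that the remaining graph consists mostly of isolated vertices. The degree of a single sampled vertex is used similarly in~\cite[Claim 3.2]{MMNT}. The outline of this deduction is Ueltzen's: Claim~\ref{cl:A} uses the idea of~\cite[Lemma 3.2]{U}, our product bounds are counterparts of~\cite[Lemma 3.1]{U}, and our set $V_0$ is that of~\cite[Fact 3.5]{U}.

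Lemma~\ref{lem:deg} is proved in Section~\ref{sec:deg}. For $\ell=o(k^{6/5})$ it follows from~\cite[Claim 3.3]{MMNT}. As in that proof, we fix most of the sample and vary a few vertices. We choose these from pairs by coin flips, as in~\cite{KST}, and apply Sperner's theorem, as in~\cite{E}. The argument of~\cite{MMNT} needs the varying vertices to span no edges. We observe instead that edges between them almost never destroy monotonicity, so dense graphs need no separate treatment.

Lemma~\ref{lem:sparse} is proved in Section~\ref{sec:sparse}. We select an independent set greedily from a random vertex set and condition on it. The discarded vertices are then still a binomial random set, and the outcomes with a given number of edges form an antichain. They also meet every edge, so there are at least two of them unless the edges form a star. This gives the bound $\phi(2)$. Conditioning on the vertices kept by a sequential rule comes from~\cite[Proposition 2.1]{MMNT} and is refined in~\cite[Section 7]{U}. The LYM inequality is combined with Poisson point probabilities, for a different antichain, in~\cite[Section 4]{GK}. Part~(1) of the lemma is a weak substitute for~\cite[Lemmas 3.1 and 3.2]{FS}.

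\subsection{Notation}

We write $[k]=\{1,\dots,k\}$, and $\Poi(\lambda)$ for a Poisson random variable with mean $\lambda$. The subgraph of $G$ induced by $W$ is $G[W]$, and $H-A=H[V(H)\setminus A]$. The symbol $\deg$ always refers to degrees in $\Gamma$. A \emph{labeling} of a $k$-vertex graph is a bijection from its vertex set to $[k]$. A \emph{$p$-random} subset contains each element independently with probability $p$. The terms $o_k(1)$ and $o(1)$ tend to zero as $k\to\infty$, at a rate that may depend on quantities declared to be fixed.

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:tame}}\label{sec:thms}

Fix $\gamma>0$ and consider a sequence of graphs $H$ with $k=|V(H)|\to\infty$ and $\ind(H)\ge\gamma$. We determine their structure, allowing ourselves to take complements and to pass to subsequences. Asymptotic notation refers to this sequence.

For each $H$, use~\eqref{eq:sup} to choose $G$ with $\IP[\Gamma\cong H]\ge\ind(H)-1/k$. Conditioned on $\Gamma\cong H$, the sample is distributed as $H$ with a uniformly random labeling. Thus, if a property $\A$ of graphs on $[k]$ holds for a proportion $\beta$ of the labelings of $H$, then
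\begin{equation}\label{eq:label}
\beta\cdot\ind(H)\le\IP[\Gamma\text{ satisfies }\A]+o(1).
\end{equation}

\begin{claim}\label{cl:d}
We may assume that $k-o(k)$ vertices of $H$ have degree $d$, for a fixed integer $d\ge0$.
\end{claim}
\begin{proof}
By~\eqref{eq:label} and Lemma~\ref{lem:deg} with $\ell=|E(H)|$, only $o(k^2)$ pairs of vertices of $H$ have different degrees. So some degree $d$ is shared by $k-o(k)$ vertices. Taking the complement of $H$ if necessary (and choosing $G$ anew), we may assume $d\le(k-1)/2$. Given $x_1$, the degree $\deg(1)$ is binomial with $k-1$ trials. Hence~\eqref{eq:label} and Fact~\ref{fact:bin}(2) give $\gamma\le O((1+d)^{-1/2})+o(1)$. So $d$ is bounded, and it is constant along a subsequence.
\end{proof}

Let $\D$ be the event that $\deg(1)=d$. By Fact~\ref{fact:bin}(1),
\begin{equation}\label{eq:D}
\IP[\D]\le\phi(d)+o(1).
\end{equation}
When $\D$ occurs, we \emph{expose} $x_1$, the set $J$ of neighbors of $1$ in $\Gamma$, and the vertices $x_i$ with $i\in J$. We call the other $N=k-1-d$ indices the \emph{rest}. Given the exposed information, the vertices indexed by the rest are independent and uniformly distributed among the vertices of $G$ that are not adjacent to $x_1$.

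\begin{claim}\label{cl:high}
For fixed $\varepsilon>0$, every vertex of $H$ of degree at least $\varepsilon k$ has $O(1)$ non-neighbors.
\end{claim}
\begin{proof}
Otherwise, along a subsequence, some vertex has degree $k-1-t\ge\varepsilon k$ with $t\to\infty$. At least $\varepsilon k-o(k)$ of its neighbors have degree $d$. By~\eqref{eq:label}, with probability at least $\varepsilon\gamma-o(1)$, the event $\D$ occurs and some $i\in J$ has degree $k-1-t$.

After the exposure, the number of neighbors of $i\in J$ in the rest is binomial with $N$ trials. For $i$ to have degree $k-1-t$, this number must take one prescribed value $r$, where $r\ge\varepsilon k-d$ and $N-r\ge t-d$. By Fact~\ref{fact:bin}(2), this has probability $o(1)$ for each of the $d$ choices of $i$, a contradiction.
\end{proof}

Let $A$ be the set of vertices of $H$ of degree at least $k/2$. By Claim~\ref{cl:high}, each vertex in $A$ has $O(1)$ non-neighbors, and the maximum degree of a vertex outside $A$ is $o(k)$. For large $k$ we have $|A|\le d$, since any $d+1$ vertices of $A$ would have a common neighbor of degree $d$. Call a vertex \emph{typical} if it has degree $d$ and is adjacent to all of $A$. There are $k-o(k)$ typical vertices.

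\begin{claim}\label{cl:A}
For large $k$, we have $|A|=d$.
\end{claim}
\begin{proof}
Otherwise, pass to a subsequence on which $s=d-|A|\ge1$ is constant. Fix an integer $f\ge2$. For $i\in[f]$, let $Z_i$ count the vertices in $[k]\setminus[f]$ whose only neighbor in $[f]$ is $i$.

A typical vertex has $s$ neighbors outside $A$, each of degree $o(k)$. So, in a proportion $1-o(1)$ of the labelings of $H$, the vertices $1,\dots,f$ are typical, and no two of them are adjacent or have a common neighbor outside $A$. In such a labeling, $Z_1=\dots=Z_f=s$.

In the sample, given $x_1,\dots,x_f$ and given $Z_1=\dots=Z_{i-1}=s$, the variable $Z_i$ is binomial with $k-f-(i-1)s$ trials. Therefore~\eqref{eq:label} and Fact~\ref{fact:bin}(1) give $\gamma\le\phi(s)^f\le e^{-f}$, which is false for large $f$.
\end{proof}

Thus every typical vertex has neighborhood exactly $A$. Let $H'$ be obtained from $H-A$ by deleting one isolated vertex, so that $m(H')=m(H-A)=o(k)$. In every labeling of $H$ in which $1$ is typical, $\D$ holds and the rest induces $H'$. After the exposure, the rest is a sample from an induced subgraph of $G$. By~\eqref{eq:sup}, it induces $H'$ with probability at most $\ind(H')$. Now~\eqref{eq:label} and~\eqref{eq:D} yield
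\begin{equation}\label{eq:product}
\ind(H)\le\phi(d)\cdot\ind(H')+o(1).
\end{equation}
In particular, $\ind(H')\ge\gamma-o(1)$. Since $m(H')=o(k)$, Lemma~\ref{lem:sparse}(1) forces
\begin{equation}\label{eq:bounded}
m(H-A)=m(H')=O(1).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $c$ be the upper limit, as $k\to\infty$, of the largest inducibility of a non-exceptional $k$-vertex graph. We must show that $c<1/e$, so we may assume $c>2/e^2$. Apply the preceding analysis to a sequence of non-exceptional graphs with $k\to\infty$ and $\ind(H)\to c$; taking complements keeps them non-exceptional. By~\eqref{eq:bounded}, we may assume that $M(H')$ is a fixed graph. By~\eqref{eq:product} and $c>\phi(2)$, we have $d\le1$.

Suppose that $d=1$, say $A=\{w\}$. If $H'$ has an edge, then $\ind(H')\le1/e+o(1)$ by Lemma~\ref{lem:sparse}(2) and~(3), so~\eqref{eq:product} gives $c\le1/e^2$. If $H'$ has no edge, then $w$ has $t\ge1$ non-neighbors, because $H\not\cong K_{1,k-1}$. As $t=O(1)$, we may assume that $t$ is fixed. In every labeling in which $1$ is typical, $\D$ holds and the unique element of $J$ has exactly $t$ non-neighbors in the rest. After the exposure, this number of non-neighbors is binomial with $k-2$ trials. So~\eqref{eq:label}, \eqref{eq:D} and Fact~\ref{fact:bin}(1) give $c\le\phi(1)\phi(t)\le1/e^2$. Both cases contradict $c>2/e^2$.

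Hence $d=0$, and $M(H)=M(H')$ is a fixed graph with at least two edges. By Lemma~\ref{lem:sparse}(2), it is a star $K_{1,m-1}$ with $m\ge3$. Lemma~\ref{lem:sparse}(3) now gives $c\le c_m<1/e$.\qed

\subsection{Proof of Theorem~\ref{thm:tame}}

If the theorem fails for some $\gamma$, then for each $D$ there is a graph of inducibility at least $\gamma$ that is not $D$-tame. It has more than $D$ vertices, and its complement is not $D$-tame either. So the analysis above applies to the sequence of these graphs. Let $V_0$ consist of $A$, the non-neighbors of the vertices in $A$, and the non-isolated vertices of $H-A$. By Claim~\ref{cl:high} and~\eqref{eq:bounded}, $|V_0|$ is bounded along a subsequence. Every vertex outside $V_0$ has neighborhood exactly $A$, so every permutation fixing $V_0$ pointwise is an automorphism. This is a contradiction once $D\ge|V_0|$.\qed

\section{Proof of Lemma~\ref{lem:deg}}\label{sec:deg}

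Fix an integer $j\ge2$ and let $k$ be large. Take a sample of $k+j$ vertices of $G$, indexed by the disjoint union of a set $B$ of size $k-j$ and a set $P=\{a_1,b_1,\dots,a_j,b_j\}$. Choose $s_i\in\{a_i,b_i\}$ by independent fair coins, and put $S=\{s_1,\dots,s_j\}$. The graph induced on $B\cup S$ is a $k$-vertex sample. We take it as $\Gamma$, with $s_1$ and $s_2$ as the vertices $1$ and $2$.

For $u\in P$, let $g(u)$ be the number of neighbors of $u$ in $B$. Let $\G$ be the event that, for all distinct $u,v\in P$,
\begin{equation}\label{eq:dichotomy}
|g(u)-g(v)|\ge j\qquad\text{or}\qquad\text{$u$ and $v$ have the same neighbors in $P\setminus\{u,v\}$}.
\end{equation}

\begin{claim}\label{cl:good}
We have $\IP[\G]=1-o_k(1)$, uniformly in $G$.
\end{claim}
\begin{proof}
As $j$ is fixed, it suffices to treat one pair $u,v$. Condition on $x_u$ and $x_v$, and let $T$ be the set of those other indices that are adjacent to exactly one of $u$ and $v$. Given its size, $T$ is a uniformly random subset of the $k+j-2$ other indices. If $|T|\le\sqrt k$, then $T$ meets $P$ with probability at most $2j/\sqrt k$. When it does not, the second alternative in~\eqref{eq:dichotomy} holds.

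If $|T|>\sqrt k$, condition on $T$ and put $N=|T\cap B|\ge\sqrt k-2j$. The number $Z$ of neighbors of $u$ in $T\cap B$ is binomial with $N$ trials, and $g(u)-g(v)=2Z-N$. The first alternative fails for at most $j$ values of $Z$, all within $j/2$ of $N/2$. By Fact~\ref{fact:bin}(2), these have total probability $O(j/\sqrt N)=o_k(1)$.
\end{proof}

Let $r$ be the number of $i\in[j]$ with $g(a_i)\ne g(b_i)$. Condition on all $k+j$ sampled vertices, and suppose that $\G$ holds. In any of these $r$ pairs, moving $s_i$ to the member with the larger value of $g$ strictly increases $|E(\Gamma)|$, whatever the other coins show. Indeed, the move gains edges to $B$. By~\eqref{eq:dichotomy}, either it gains at least $j$ of them, while at most $j-1$ edges inside $S$ are lost, or it leaves the number of edges inside $S$ unchanged.

So, once the coins of the other $j-r$ pairs are fixed, the outcomes with $|E(\Gamma)|=\ell$ form an antichain in $\{0,1\}^r$. By Sperner's theorem, their probability is at most
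\begin{equation}\label{eq:sperner}
2^{-r}\binom r{\lfloor r/2\rfloor}=O\big((r+1)^{-1/2}\big).
\end{equation}

Now condition only on the vertices indexed by $B$. The values $g(u)$, $u\in P$, are then independent and identically distributed. Let $\delta$ be the probability that two of them differ.
\begin{itemize}
\item Suppose that $\delta\ge j^{-1/3}$. Since $r$ is binomial with parameters $j$ and $\delta$,
\[
\IE\Big[\frac1{r+1}\Big]=\frac{1-(1-\delta)^{j+1}}{(j+1)\delta}\le j^{-2/3}.
\]
By~\eqref{eq:sperner} and Jensen's inequality, the probability that $\G$ holds and $|E(\Gamma)|=\ell$ is $O(j^{-1/3})$.
\item Suppose that $\delta<j^{-1/3}$. If $\G$ holds and $g(s_1)=g(s_2)$, then $\deg(s_1)=\deg(s_2)$ by~\eqref{eq:dichotomy}. So the probability that $\G$ holds and $\deg(s_1)\ne\deg(s_2)$ is at most $\delta<j^{-1/3}$.
\end{itemize}
Averaging and using Claim~\ref{cl:good}, we find that the probability in the lemma is at most $O(j^{-1/3})+o_k(1)$, with an absolute implied constant. Since $j$ was arbitrary, the lemma follows.\qed

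\section{Proof of Lemma~\ref{lem:sparse}}\label{sec:sparse}

Put $F=M(H)$. We first remove the restriction on the size of the sample. For a graph $G$ and $p\in(0,1)$, let $W$ be a $p$-random subset of $V(G)$, and let $\E$ be the event that $M(G[W])\cong F$. Define
\[
\pi(F)=\limsup_{p\to0}\,\sup_G\,\IP[\E].
\]

\begin{claim}\label{cl:transfer}
If $m$ is fixed, then $\ind(H)\le\pi(F)+o_k(1)$. In general, $\ind(H)\le O\big(1+m/\sqrt k\big)\cdot\pi(F)$.
\end{claim}
\begin{proof}
Let $\lambda>0$. For large $n$, take $p=\lambda/n$ and an $n$-vertex graph $G$ with $I(H,G)\ge\ind(H)$. Given $|W|=k-i$, where $0\le i\le k$, we can generate $W$ by deleting $i$ random vertices from a uniformly random $k$-element set. If that set induces $H$, then with probability at least $1-im/k$ we delete only isolated vertices, and $\E$ occurs. As $n\to\infty$, the size $|W|$ converges in distribution to $\Poi(\lambda)$. Hence, for all $h\ge0$,
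\[
\pi(F)\ge\ind(H)\Big(1-\frac{hm}k\Big)\,\IP[k-h\le\Poi(\lambda)\le k].
\]
For the first bound, take $\lambda=k-k^{2/3}$ and $h=2k^{2/3}$, and apply Chebyshev's inequality. For the second, take $\lambda=k$ and $h=\min\{\sqrt k,k/(2m)\}$. There are at least $h$ integers $i$ with $0\le i\le h$, and each satisfies
\[
\IP[\Poi(k)=k-i]=\phi(k)\prod_{t=0}^{i-1}\Big(1-\frac tk\Big)\ge\phi(k)\Big(1-\frac{i^2}{2k}\Big)\ge\frac{\phi(k)}2.
\]
So $\pi(F)\ge\ind(H)\cdot h\phi(k)/4$, and the bound follows from $\phi(k)=\Omega(k^{-1/2})$.
\end{proof}

To bound $\pi(F)$, we discard some vertices of $W$ and condition on those that are kept.

\begin{definition}
A \emph{pruning} of $G$ is a map $\kappa$ that assigns to every $W\subseteq V(G)$ a set $\kappa(W)\subseteq W$ of \emph{kept} vertices and has the following property. For every $U$ in the image of $\kappa$, there is a set $X_U\subseteq V(G)\setminus U$ such that every vertex of $X_U$ has a neighbor in $U$, and
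\[
\kappa(W)=U\quad\Longleftrightarrow\quad U\subseteq W\subseteq U\cup X_U.
\]
We write $R=|W\setminus\kappa(W)|$ for the number of \emph{discarded} vertices.
\end{definition}

Discarded vertices are non-isolated in $G[W]$, so $R\le m$ whenever $\E$ occurs.

\begin{claim}\label{cl:prune}
Let $K>0$. Suppose that every graph $G$ has a random pruning such that $\IE[1/\phi(R)]\ge K$ for each fixed set $W$ with $M(G[W])\cong F$. Then $\pi(F)\le1/K$.
\end{claim}
\begin{proof}
Let $W$ be $p$-random and independent of the pruning $\kappa$. Condition on $\kappa$ and on $\kappa(W)=U$. Then $Y=W\setminus U$ is a $p$-random subset of $X_U$. Adding a vertex of $X_U$ to $Y$ strictly increases the number of edges of $G[U\cup Y]$. So the sets $Y$ for which $\E$ occurs form an antichain. Let $\alpha_r$ be the proportion of the $r$-element subsets of $X_U$ that belong to it, and let $N=|X_U|$. For $r\le\min\{m,N\}$, the conditional probability that $\E$ occurs and $R=r$ is
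\[
\alpha_r\binom Nrp^r(1-p)^{N-r}\le\alpha_r\frac{(Np)^r}{r!}e^{-Np}(1-p)^{-r}\le\alpha_r\,\phi(r)(1-p)^{-m}.
\]
Divide by $\phi(r)$, sum over $r$ using the LYM inequality, and remove the conditioning. This gives
\[
K\cdot\IP[\E]\le\IE\big[\mathbf 1_{\E}/\phi(R)\big]\le(1-p)^{-m}.
\]
Now let $p\to0$.
\end{proof}

\paragraph{Part (1).}
Choose a uniformly random subset $L\subseteq V(G)$, and discard the vertices of $W\setminus L$ that have a neighbor in $W\cap L$. Since all of $W\cap L$ is kept, this is a pruning: $X_U$ consists of the vertices outside $L$ with a neighbor in $U\cap L$.

If $M(G[W])\cong F$, then each of the $m$ non-isolated vertices is discarded with probability at least $1/4$. As $1/\phi(R)\ge\sqrt R\ge R/\sqrt m$, Claim~\ref{cl:prune} applies with $K=\sqrt m/4$. So $\pi(F)\le4/\sqrt m$, and part~(1) follows from Claim~\ref{cl:transfer}.

\paragraph{Parts (2) and (3).}
The \emph{greedy pruning} is defined as follows. Order $V(G)$ uniformly at random, go through $W$ in this order, and discard a vertex if it is adjacent to a vertex that has already been kept. By induction along the order, this is a pruning, where $X_U$ consists of the vertices of $G$ with an earlier neighbor in $U$. The kept set is independent, so every edge of $G[W]$ contains a discarded vertex.

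Suppose that $M(G[W])\cong F$. If $F$ is not a star, then no vertex lies in all its edges, so $R\ge2$. Claim~\ref{cl:prune} gives $\pi(F)\le\phi(2)=2/e^2$. If $F\cong K_{1,m-1}$, then $R=m-1$ when the center precedes all the leaves, which has probability $1/m$, and $R=1$ otherwise. Claim~\ref{cl:prune} gives
\[
\pi(F)\le c_m:=\left(\frac{m-1}m\cdot\frac1{\phi(1)}+\frac1m\cdot\frac1{\phi(m-1)}\right)^{-1}.
\]
We have $c_2=1/e$, and $c_m<1/e$ for $m\ge3$ since $\phi$ is strictly decreasing. Both parts now follow from Claim~\ref{cl:transfer}.\qed

\section{Proof of Theorem~\ref{thm:sharp}}

Let $c$ be the upper limit defined in Section~\ref{sec:main}. We saw there that if $c>2/e^2$, then $c$ is the limit of $\ind(H)$ along a sequence in which $M(H)$ is a fixed star $F=K_{1,m-1}$ with $m\ge3$. By Claim~\ref{cl:transfer}, it suffices to show that $\pi(F)\le2/e^2$ for these stars.

We use one more pruning, the \emph{first-edge pruning}. Fix an order of $V(G)$, and order the edges lexicographically, comparing their earlier endpoints first. If $G[W]$ has no edge, keep all of $W$. Otherwise, let $xy$ with $x<y$ be its first edge, and discard the vertices of $W\setminus\{x,y\}$ adjacent to $x$ or $y$.

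To see that this is a pruning, let $U$ be in its image. If $G[U]$ has no edge, take $X_U=\emptyset$. Otherwise, let $xy$ with $x<y$ be the first edge of $G[U]$. Let $X_U$ consist of the vertices $z\notin U$ adjacent to $x$ or $y$ for which $xy$ is also the first edge of $G[U\cup\{z\}]$. If $\kappa(W)=U$, then $xy$ is the first edge of $G[W]$, so $W\setminus U\subseteq X_U$. Conversely, every $z\in X_U$ is non-isolated in $G[U\cup\{z\}]$ and therefore comes after $x$. So all edges inside $X_U$ come after $xy$. Hence, for every $Y\subseteq X_U$, the first edge of $G[U\cup Y]$ is $xy$, and exactly $Y$ is discarded.

If $M(G[W])\cong K_{1,m-1}$, this pruning discards exactly $m-2$ vertices. For $m\ge4$, Claim~\ref{cl:prune} gives $\pi(F)\le\phi(m-2)\le2/e^2$. The next claim settles the remaining case.

\begin{claim}
We have $\pi(K_{1,2})<0.26<2/e^2$.
\end{claim}
\begin{proof}
Let $W$ be $p$-random, with $p\le1/2$. Let $q_0$, $q_1$ and $q_2$ be the respective probabilities that $G[W]$ has no edge, that it has exactly one edge, and that $M(G[W])\cong K_{1,2}$. Consider any pruning, any $U$ in its image, and a fixed $a>0$. With $N=|X_U|$, we have
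\begin{equation}\label{eq:tangent}
\begin{split}
\IP[R=1\mid\kappa(W)=U]-a\,\IP[R=0\mid\kappa(W)=U]
&=\frac{Np-a(1-p)}{1-p}\,(1-p)^N\\
&\le e^{-a-1}+O(p),
\end{split}
\end{equation}
because $(1-p)^N\le e^{-Np}$ and $(\lambda-b)e^{-\lambda}\le e^{-b-1}$ for all real $\lambda$ and $b$.

In the greedy pruning, $R=0$ if and only if $G[W]$ has no edge. We have $R=1$ always if $G[W]$ has exactly one edge, and with probability $2/3$ if $M(G[W])\cong K_{1,2}$. Averaging~\eqref{eq:tangent} with $a=2/5$ gives
\[
q_1+\tfrac23q_2\le\tfrac25q_0+e^{-7/5}+O(p).
\]
In the first-edge pruning, consider the event that the kept set spans exactly one edge. It has probability at most $1-q_0$. It occurs together with $R=0$ with probability $q_1$, and together with $R=1$ whenever $M(G[W])\cong K_{1,2}$. Applying~\eqref{eq:tangent} with $a=1/2$ on this event gives
\[
q_2\le\tfrac12q_1+(1-q_0)e^{-3/2}+O(p).
\]
Add half of the first of these two inequalities to the second. The terms in $q_1$ cancel, and $q_0$ has coefficient $\frac15-e^{-3/2}<0$. Letting $p\to0$, we obtain
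\[
\pi(K_{1,2})\le\tfrac34\big(e^{-3/2}+\tfrac12e^{-7/5}\big)=0.2598\ldots,
\]
whereas $2/e^2=0.2706\ldots$.
\end{proof}

This completes the proof of Theorem~\ref{thm:sharp}.

\appendix
\section{Binomial point probabilities}\label{app}

\begin{proof}[Proof of Fact~\ref{fact:bin}]
We have $\phi(1)<\phi(0)$, and $\phi(r+1)/\phi(r)=(1+1/r)^r/e<1$ for $r\ge1$. Stirling's formula gives $\phi(r)\le(2\pi r)^{-1/2}$ for $r\ge1$, with asymptotic equality as $r\to\infty$. For $N\ge1$, the function $\theta^r(1-\theta)^{N-r}$ on $[0,1]$ is largest at $\theta=r/N$. Therefore
\[
\IP[Z=r]\le\binom Nr\frac{r^r(N-r)^{N-r}}{N^N}=\phi(r)\cdot\frac{\phi(N-r)}{\phi(N)}.
\]
For fixed $r$, the last quotient tends to $1$, which proves~(1). For~(2), we may assume $r\le N/2$ by symmetry, and then this quotient is bounded by an absolute constant.
\end{proof}

\end{document}
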